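\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{lem}{\textbf{Lemma}}
\newtheorem{fct}{\textbf{Fact}}
\theoremstyle{definition}
\newtheorem{definition}{\textbf{Definition}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Channel Capacity under\\ Adaptive Sub-Nyquist Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the limits of communication over a time-invariant Gaussian channel whose receiver takes $f_s$ samples per second, where each sample may be any linear functional of the received waveform, chosen in the light of the earlier samples. Water-filling over the best spectral set of measure $f_s$ was known to be optimal among nonadaptive, time-preserving, right-invertible samplers, for channels with a decaying impulse response. We prove that it is optimal among all adaptive linear samplers, assuming only that the SNR has bounded integral over sets of measure $f_s$. The maximal mutual information is found exactly at every block length. The logarithm of the maximal code size is found up to a bounded term, for every error probability. Hence the strong converse holds, and adaptivity is worth at most a bounded number of bits per block. Finally, one filter followed by a fixed, channel-independent nonuniform sampling set attains capacity whenever a best spectral set exists, and approaches it otherwise.
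\end{abstract}

\section{Introduction}

The classical water-filling formula for an analog Gaussian channel \cite{Gallager} presumes that the receiver has access to the whole output waveform. A receiver with a slow converter sees much less, and its sampler becomes part of the design problem. Chen, Eldar and Goldsmith studied this problem for filter banks and modulation banks \cite{CEG13}, and then for general nonuniform sampling \cite{CEG12}. The main theorem of \cite{CEG12} bounds the capacity at sampling rate $f_s$ by water-filling over a set of measure $f_s$ with the highest signal-to-noise ratio (SNR). The most complete version we know is \cite[Theorem 2]{CGE14}. It requires the sampler to be time-preserving and right-invertible, and the whitened impulse response to be $O(t^{-1.5-\epsilon})$. Its authors conjecture that right-invertibility is unnecessary. Later work \cite{CGE17} treats samplers that do not know the channel.

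In all of these results the sampler is fixed before reception begins. A receiver could instead use its first samples to decide when to sample next, through which filter, and whether to stop. In sparse recovery this freedom provably reduces the number of measurements \cite{IPW}. For a fixed sampler, the converse can be obtained from eigenvalue interlacing and a Szeg\H{o}-type limit theorem. That argument does not cover adaptive samplers, because the observed subspace then depends on both the message and the noise. Moreover, the converses of \cite{CEG12,CGE14} concern mutual information. They leave open the strong converse and the loss at finite block length.

In this paper we answer these questions for all adaptive linear samplers. Theorem \ref{thm:info} gives the maximal mutual information exactly, even when only the expected number of samples is constrained. It contains the converses of \cite{CEG12,CGE14} and the conjecture above. Theorem \ref{thm:code} gives the optimal code size to third order. Theorem \ref{thm:ach} shows that a single filter suffices if the sampling grid is slightly perturbed, in the same way for every channel. The main new tool is Lemma \ref{lem:main}, an exact comparison between an adaptive sampler and a fixed parallel channel.

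Several ingredients come from earlier work. The change-of-measure converse and the random-coding union bound are from \cite{PPV10}, and the dispersion of unsampled Gaussian channels is from \cite{PPV09}. Our direct coding argument follows the plan of Tan and Tomamichel \cite{TT15}, and perturbed output distributions were used for third-order converses in \cite{TT13}. Step 1 of Lemma \ref{lem:main} is akin to the generating-function argument of Fong and Tan for channels with feedback \cite{FT14,FT17}. Our trace estimates follow Landau \cite{Landau}. Universal sampling sets are due to Olevskii and Ulanovskii \cite{OU} and to Matei and Meyer \cite{MM}.

\section{Sampled Channel Capacity}

\subsection{System Model}

Signals are real, logarithms are natural, $\mu$ is Lebesgue measure, and $\Phi$ is the standard normal distribution function. An input $x\in L^2[0,T]$ produces the output
\[
r(t)=h(t)*x(t)+\eta(t),
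\]
where $\eta$ is stationary Gaussian noise with spectral density $\mathcal S_\eta>0$ almost everywhere. Both ends know the channel. Let $\gamma(f)=|H(f)|^2/\mathcal S_\eta(f)$ be the SNR, let $\gamma^*$ be its nonincreasing rearrangement on $(0,\infty)$, and put
\[
\Gamma(u)=\sup_{\mu(B)=u}\int_B\gamma(f)\dd f=\int_0^u\gamma^*(v)\dd v .
\]
We fix a rate $f_s>0$ and a power $P>0$. Our only standing assumption is
\begin{equation}\label{eq:A}
0<\Gamma(f_s)<\infty .
\end{equation}
Equivalently, $\gamma$ is a nonzero element of $L^1+L^\infty$.

The whitened channel $A_T:L^2[0,T]\to L^2(\R)$ multiplies the Fourier transform $\hat x$ by $H/\sqrt{\mathcal S_\eta}$. It is bounded because $|\hat x|^2\le T\|x\|^2$, and injective because $\hat x$ is entire. A linear functional of $r$ with finite noise variance has the form
\begin{equation}\label{eq:sample}
\langle a,A_Tx\rangle+Z(a),\qquad a\in L^2(\R),
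\end{equation}
where $Z$ is unit white noise. We call \eqref{eq:sample} a \emph{sample} with \emph{kernel} $a$. This covers pointwise sampling after any linear preprocessor, whether or not it is causal or time-preserving.

\subsection{Sampling Rate}

\begin{definition}[\textbf{Adaptive Sampler}]
An adaptive sampler takes samples $y_1,y_2,\dots$ of the form \eqref{eq:sample}. The kernel $a_k$, and the decision to stop before taking $y_k$, are measurable functions of $y_1,\dots,y_{k-1}$ and of a random seed independent of the input and the noise. We write $N$ for the number of samples and $Y$ for the samples together with the seed. The sampler is \emph{nonadaptive} if $N$ and the kernels are fixed in advance.
\end{definition}

Sampling at rate $f_s$ means that a block of duration $T$ has a budget of $m=m(T)$ samples, with $m/T\to f_s$. This includes every system whose sampling set has Beurling density $f_s$. For several branches, the density is that of the merged sampling set, as in \cite[Proposition 1]{CGE14}.

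Given the earlier samples, the noise on the orthogonal complement of the earlier kernels is still white. Gram--Schmidt orthogonalization therefore turns any sampler into one whose kernels are orthonormal along every path, and for which
\begin{equation}\label{eq:normal}
y_k=\langle a_k,s\rangle+w_k,\qquad s=A_Tx,\qquad w_k\ \text{i.i.d.}\ \mathcal N(0,1).
\end{equation}
A kernel in the span of its predecessors is replaced by a new direction. The original samples are functions of the new ones, so nothing is lost. We also allow \emph{blank} samples in \eqref{eq:normal}, with $a_k=0$ and $y_k=w_k$. A sampler of this form is called \emph{normalized}.

\subsection{Capacity Definition}

\begin{definition}[\textbf{Sampled Capacity and Code Size}]
(1) $I^*(T,m)$ is the supremum of $I(X;Y)$ over inputs with $\E\|X\|^2\le PT$ and adaptive samplers with $\E N\le m$.

(2) $M^*(T,m,\epsilon)$ is the largest number of equiprobable codewords, each with $\|x\|^2\le PT$, that can be decoded with average error probability at most $\epsilon$ from an adaptive sampler with $N\le m$.
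\end{definition}

Let $g\ge0$ be a nonzero, nonincreasing, integrable function on $(0,\infty)$ with bounded support. Its water level $\nu=\nu[g]$, capacity and dispersion are defined by
\[
\int\Big[\nu-\frac1g\Big]^+=P,\qquad
C[g]=\frac12\int[\log(\nu g)]^+,\qquad
V[g]=\frac12\int\Big[1-\frac1{(\nu g)^2}\Big]^+ .
\]
We write $C(f_s,P)$ and $V(f_s,P)$ for the values at $g=\gamma^*\mathbf 1_{(0,f_s)}$. If a set $B_{\mathrm m}$ attains $\Gamma(f_s)$, then
\[
C(f_s,P)=\frac12\int_{B_{\mathrm m}}[\log(\nu\gamma(f))]^+\dd f,
\]
which is the bound of \cite{CEG12,CGE14}.

At finite $T$, the role of $\gamma^*$ is played by the max--min values of $G_T=A_T^*A_T$:
\[
\lambda_i=\sup_{\dim E=i}\ \min_{x\in E,\ \|x\|=1}\|A_Tx\|^2>0 .
\]
The operator $G_T$ need not be compact. We use two consequences of the min--max principle \cite[Section XIII.1]{RS}, valid for every $m$.
\begin{itemize}
\item[(P1)] The values exceeding $\lambda_m$, say $\lambda_1,\dots,\lambda_{d-1}$ with $d\le m$, are eigenvalues with orthonormal eigenvectors $v_i$. On the orthogonal complement of these vectors, $\|A_Tx\|^2\le\lambda_m\|x\|^2$.
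\item[(P2)] There are $m$ orthonormal inputs whose images under $A_T$ are orthogonal and have squared norms arbitrarily close to $\lambda_1,\dots,\lambda_m$.
\end{itemize}
Put $g_T(u)=\lambda_{\lceil Tu\rceil}\mathbf 1\{u\le m/T\}$ and $\nu_T=\nu[g_T]$. For $i\le m$ let
\[
\kappa_i=\max(1,\nu_T\lambda_i),\qquad \rho_i=1/\kappa_i,\qquad \theta_i=1-\rho_i .
\]
Then $\sum_{i\le m}\theta_i=PT/\nu_T$, and we set
\[
C_T=TC[g_T]=\frac12\sum_{i\le m}\log\kappa_i,\qquad
V_T=TV[g_T]=\frac12\sum_{i\le m}(1-\rho_i^2).
\]

\section{Capacity Analysis}

\subsection{The Converse for Adaptive Samplers}

\begin{theorem}[\textbf{Sampled Capacity}]\label{thm:info}
For every $T>0$ and every integer $m\ge1$,
\[
I^*(T,m)=C_T ,
\]
and nonadaptive samplers approach this value. If $m/T\to f_s$, then $C_T/T\to C(f_s,P)$ and $V_T/T\to V(f_s,P)>0$.
\end{theorem}

Thus adaptivity adds no mutual information at any block length. The next theorem gives the operational statement.

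\begin{theorem}[\textbf{Third-Order Asymptotics}]\label{thm:code}
Let $m/T\to f_s$ and $0<\epsilon<1$. Then
\begin{equation}\label{eq:third}
\log M^*(T,m,\epsilon)=C_T+\sqrt{V_T}\,\Phi^{-1}(\epsilon)+\tfrac12\log T+O(1),
\end{equation}
and the same expansion holds for nonadaptive samplers. In particular, $T^{-1}\log M^*\to C(f_s,P)$ for every $\epsilon$. If moreover $\gamma$ has bounded variation and $m=f_sT+O(1)$, then
\begin{equation}\label{eq:bv}
\log M^*(T,m,\epsilon)=T\,C(f_s,P)+\sqrt{T\,V(f_s,P)}\,\Phi^{-1}(\epsilon)+O(\log T).
\end{equation}
\end{theorem}

The idea behind both converses is as follows. We compare the true law of the samples with a reference law whose noise is inflated to a level $\kappa\ge1$. If the sampler is continued until it has exhausted all relevant directions, its choices no longer affect the law of the likelihood ratio. The added samples are at least as informative as the same number of blanks. The contribution of those blanks can then be cancelled exactly.

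To state this precisely, let
\[
\ell(s,\kappa)=\tfrac12\big[\log\kappa+(s+z)^2/\kappa-z^2\big],\qquad z\sim\mathcal N(0,1).
\]
This is the log-likelihood ratio of $\mathcal N(s,1)$ against $\mathcal N(0,\kappa)$, under the former law. Sums of such variables always have independent terms. With $\theta=1-1/\kappa$ and $\psi(\kappa)=\frac12(\log\kappa-\theta)\ge0$,
\begin{equation}\label{eq:ell}
\ell(s,\kappa)=\psi(\kappa)+\frac{s^2}{2\kappa}+\frac{s}{\kappa}z-\frac\theta2(z^2-1).
\end{equation}

\begin{lem}[\textbf{Comparison with a Parallel Channel}]\label{lem:main}
Fix a normalized sampler with a fixed seed and $n$ samples. Let $1\le d\le n$, let $e_1,\dots,e_{d-1}\in L^2(\R)$ be orthonormal, and let $\kappa_1,\dots,\kappa_n$ be any numbers with
\[
\kappa_1,\dots,\kappa_{d-1}\ \ge\ \kappa_d=\dots=\kappa_n=:\kappa\ \ge\ 1 .
\]
Let $\sQ$ be the law of $Y$ when, in \eqref{eq:normal}, the $w_k$ have variance $\kappa$ and the signal is $S=\sum_{i<d}\sqrt{\kappa_i-\kappa}\,\xi_ie_i$ with independent standard normal $\xi_i$.

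For $s\in L^2(\R)$, let $\sP_s$ be the law of $Y$ in \eqref{eq:normal}. Put $s_i=\langle s,e_i\rangle$ for $i<d$, $s_d=\|s-\sum_{i<d}s_ie_i\|$, and $s_i=0$ for $i>d$. Then there is a random variable $L$, defined jointly with $Y\sim\sP_s$, such that
\begin{equation}\label{eq:main}
\E[e^{-L}\mid Y]=\frac{\mathrm d\sQ}{\mathrm d\sP_s}(Y)
\qquad\text{and}\qquad
L\overset{\mathrm{law}}=\sum_{i=1}^n\ell(s_i,\kappa_i).
\end{equation}
\end{lem}

Note that $\sQ$ does not depend on $s$, and that the law of $L$ depends on the sampler only through $n$.

\begin{proof}
\emph{Step 1: Completing the sampler.} Choose a unit vector $e_d$, orthogonal to the other $e_i$, with $s=\sum_{i\le d}s_ie_i$. We identify the span of $e_1,\dots,e_d$ with $\R^d$ and put $b_k=(\langle a_k,e_i\rangle)_{i\le d}$. By Bessel's inequality, $\sum_{k\le n}b_kb_k^{\top}\preceq I$ along every path.

Append $d$ further observations $y_k=\langle b_k,s\rangle+w_k$, where $b_{n+1},\dots,b_{n+d}$ are the columns of
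\[
J=\Big(I-\sum_{k\le n}b_kb_k^\top\Big)^{1/2}.
\]
Now $\sum_{k\le n+d}b_kb_k^\top=I$. For a signal $\sigma\in\R^d$ and noise variance $\tau>0$, the density of $y\in\R^{n+d}$ is therefore
\[
p_{\sigma,\tau}(y)=(2\pi\tau)^{-(n+d)/2}\exp\Big(-\frac{|y|^2-2\langle\sigma,v\rangle+|\sigma|^2}{2\tau}\Big),\qquad v=\sum_{k\le n+d}y_kb_k .
\]
Since this integrates to one, under $p_{0,1}$ we have
\[
\E\exp\Big(\frac{\langle\sigma,v\rangle}{\tau}+\Big(1-\frac1\tau\Big)\frac{|y|^2}{2}\Big)=\tau^{(n+d)/2}e^{|\sigma|^2/(2\tau)} .
\]
This determines the moment generating function of $(v,|y|^2)$ near the origin. Hence the law of $(v,|y|^2)$ under $p_{0,1}$ does not depend on the rule that selects the $b_k$.

The extended laws $\tilde\sP=p_{s,1}$ and $\tilde\sQ=\E_S\,p_{S,\kappa}$ have densities relative to $p_{0,1}$ that are fixed functions of $(v,|y|^2)$. So the law of $\tilde\imath=\log(\mathrm d\tilde\sP/\mathrm d\tilde\sQ)$ under $\tilde\sP$ does not depend on the rule either. Taking $b_1,\dots,b_d$ to be the standard basis and the other $b_k$ to be zero gives
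\begin{equation}\label{eq:full}
\tilde\imath\overset{\mathrm{law}}=\sum_{i=1}^n\ell(s_i,\kappa_i)+\sum_{i=1}^d\ell(0,\kappa).
\end{equation}

\emph{Step 2: Splitting off a blank.} We claim that for all $s'\in\R$ and $\kappa'\ge\kappa$ there is a random variable $F$, independent of $\ell(0,\kappa)$, with
\begin{equation}\label{eq:split}
\ell(s',\kappa')\overset{\mathrm{law}}=\ell(0,\kappa)+F,\qquad \E e^{-F}=1 .
\end{equation}
If $\kappa=1$, then $\ell(0,\kappa)=0$ and we take $F=\ell(s',\kappa')$. Otherwise put $\theta=1-1/\kappa$ and $\theta'=1-1/\kappa'$, so that $0<\theta\le\theta'<1$. For $\operatorname{Re}t\ge-1$, a Gaussian integral gives
\begin{equation}\label{eq:mgf}
\E e^{t\ell(s',\kappa')}=\kappa'^{\,t/2}(1+t\theta')^{-1/2}\exp\Big(\frac{s'^2\,t(1+t)}{2\kappa'(1+t\theta')}\Big).
\end{equation}
We use the identities
\[
\log(1+t\theta)=\int_0^\infty(1-e^{-tu})\frac{e^{-u/\theta}}{u}\dd u,\qquad
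\frac{t(1+t)}{1+t\theta'}=\frac t{\theta'}+\frac{1}{\kappa'\theta'^3}\int_0^\infty(e^{-tu}-1)e^{-u/\theta'}\dd u .
\]
They show that
\[
\frac{\E e^{t\ell(s',\kappa')}}{\E e^{t\ell(0,\kappa)}}=\exp\Big(ct+\int_0^\infty(e^{-tu}-1)\,\omega(u)\dd u\Big),
\]
where
\[
c=\frac12\log\frac{\kappa'}{\kappa}+\frac{s'^2}{2\kappa'\theta'},\qquad
\omega(u)=\frac{e^{-u/\theta'}-e^{-u/\theta}}{2u}+\frac{s'^2e^{-u/\theta'}}{2\kappa'^2\theta'^3}.
\]
The function $\omega$ is integrable, and it is nonnegative because $\theta'\ge\theta$. So the ratio equals $\E e^{tF}$, where $c-F$ is compound Poisson with jump intensity $\omega$. At $t=-1$ the expression \eqref{eq:mgf} equals one for all parameter values. This proves \eqref{eq:split}.

\emph{Step 3: Cancellation.} Write $\tilde\imath=\imath+\imath'$. Here $\imath=\log(\mathrm d\sP_s/\mathrm d\sQ)(Y)$, and $\imath'$ is the log-likelihood ratio of the appended observations given $Y$.

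Given $Y$, the appended vector has law $\mathcal N(Js,I)$ under $\tilde\sP$. Under $\tilde\sQ$, the posterior of $S$ is Gaussian, because the $b_k$ are functions of $Y$ and the log-likelihood is quadratic in $S$. The appended vector is then Gaussian with covariance $\kappa I+J\operatorname{Cov}(S\mid Y)J\succeq\kappa I$. After a shift and a rotation, the conditional law of $\imath'$ is that of $\sum_{i\le d}\ell(s_i',\kappa_i')$. The parameters are measurable functions of $Y$, and $\kappa_i'\ge\kappa$.

Given $Y$, draw independent variables $F_1,\dots,F_d$ as in \eqref{eq:split} with these parameters, and set $L=\imath+\sum_iF_i$. Then $\E[e^{-L}\mid Y]=e^{-\imath}$. Also,
\[
\tilde\imath\overset{\mathrm{law}}=L+\sum_{i=1}^d\ell(0,\kappa),
\]
where the last sum is independent of $L$. Compare this with \eqref{eq:full}. By \eqref{eq:mgf}, the characteristic function of $\ell(0,\kappa)$ has no zeros, so the common term cancels. This proves \eqref{eq:main}.
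\end{proof}

We always apply the lemma with $d$ as in (P1), $e_i=A_Tv_i/\sqrt{\lambda_i}$ and $s=A_Tx$. By (P1), the resulting numbers $s_i$ satisfy
\begin{equation}\label{eq:energy}
\sum_{i\le m}s_i^2/\lambda_i\le\|x\|^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:info}]
Normalize the sampler and fix its seed. Take $n\ge m$, stop at time $N_n=\min(N,n)$, and pad with blanks to length $n$. Apply Lemma \ref{lem:main} with the water-filling values $\kappa_i$, extended by $\kappa_i=\kappa_m$ for $i>m$.

Jensen's inequality and \eqref{eq:main} give $D(\sP_s\|\sQ)\le\E L$. By \eqref{eq:ell}, \eqref{eq:energy} and $\kappa_i\ge\nu_T\lambda_i$,
\[
D(\sP_s\|\sQ)\le\sum_{i\le m}\psi(\kappa_i)+(n-m)\psi(\kappa_m)+\frac{\|x\|^2}{2\nu_T}.
\]
By the chain rule, each blank contributes exactly $\psi(\kappa_m)$ to the left side. Hence the divergence between the two laws of the first $N_n$ samples is at most
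\[
\sum_{i\le m}\psi(\kappa_i)+\big(\E[N_n\mid x]-m\big)\psi(\kappa_m)+\frac{\|x\|^2}{2\nu_T}.
\]
Mutual information is at most the average divergence from any reference law that does not depend on the input. Averaging over the input and the seed, and letting $n\to\infty$, we obtain
\[
I(X;Y)\le\sum_{i\le m}\psi(\kappa_i)+\frac{PT}{2\nu_T}=\sum_{i\le m}\Big(\psi(\kappa_i)+\frac{\theta_i}2\Big)=C_T .
\]

Conversely, use the inputs in (P2), with their normalized images as kernels. This gives $m$ parallel Gaussian channels with gains arbitrarily close to $\lambda_1,\dots,\lambda_m$, so water-filling approaches $C_T$. The limits follow from Lemmas \ref{lem:spec} and \ref{lem:wf} in Appendix \ref{app:spec}.
\end{proof}

Theorem \ref{thm:code} is proved in Appendix \ref{app:code}.

\subsection{Achievability with a Single Filter}

The samplers used above change with $T$ and with the channel. We now give a time-invariant front end whose sampling times depend on neither. Fix an irrational $\alpha$ and a rational $\beta\in(0,\frac12)$, as small as desired, and let
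\begin{equation}\label{eq:Lambda}
\Lambda=\big\{(n+\beta\{n\alpha\})/f_s:\ n\in\mathbb Z\big\},
\end{equation}
where $\{\cdot\}$ is the fractional part. Every interval of length $l$ contains $f_sl+O(1)$ points of $\Lambda$. The set is a simple quasicrystal of density $f_s$; this form of it appears in \cite{BFLT}, which studies the completeness of its exponentials. We use the following theorem.

\begin{fct}[\textbf{Matei--Meyer} \cite{MM}]\label{fct}
For every compact $K\subset\R$ with $\mu(K)<f_s$ there is $a>0$ such that $\sum_{t\in\Lambda}|g(t)|^2\ge a\|g\|^2$ for all $g\in L^2(\R)$ with spectrum in $K$.
\end{fct}

\begin{theorem}[\textbf{Achievability}]\label{thm:ach}
Let $B=-B$ be measurable, with $\mu(B)\le f_s$ and $\int_B\gamma>0$. Pass $r(t)$ through the filter $\mathbf 1_B(f)/\sqrt{\mathcal S_\eta(f)}$ and sample it on $\Lambda\cap[0,T]$. Then the maximal mutual information per second of this system converges to
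\[
C_B=C[(\gamma\mathbf 1_B)^*],
\]
and every rate below $C_B$ is achievable by codes. Moreover, $\sup_BC_B=C(f_s,P)$. This supremum is attained whenever the supremum defining $\Gamma(f_s)$ is attained.
\end{theorem}

The set $B$ may be unbounded or nowhere dense, and its measure may equal $f_s$. Fact \ref{fct} does not apply to such a set, and stable reconstruction may fail. However, capacity depends only on the span of the kernels, and we show that this span contains all but $o(T)$ of the relevant dimensions. The proof is in Appendix \ref{app:ach}.

\section{Discussion}

\textbf{Value of adaptivity.} By \eqref{eq:third}, at a fixed error probability adaptivity can enlarge the codebook by at most a constant factor, however long the block. We do not determine this constant. Feedback to the transmitter is not part of our model.

\textbf{Irregular sampling sets.} A single filter followed by a uniform sampler can make use of only one frequency in each aliasing class, and in general falls short of $C(f_s,P)$ \cite{CEG13}. In \cite{CEG12,CGE14} this loss is removed by a filter bank or by modulation. Theorem \ref{thm:ach} removes it by an arbitrarily small, fixed perturbation of the clock. That theorem concerns the first-order rate only.

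\textbf{The assumption on the channel.} Finiteness in \eqref{eq:A} cannot simply be dropped. If $\gamma(f)=|f|^{-1}\mathbf 1\{|f|\le1\}$, the water-filling integral is finite. But a constant input on $[0,T]$ has $\int\gamma|\hat x|^2=\infty$, so a single sample can have arbitrarily large SNR.

\textbf{The assumptions on the sampler.} Linearity cannot be dropped, since a nonlinear front end could decode the message and output its index as one sample. The strong converse needs the hard budget $N\le m$. Under $\E N\le m$, a sampler could stay idle with a fixed probability and sample faster otherwise.

\textbf{Parallel channels.} The proof of \eqref{eq:third} applies equally to $n$ uses of $k$ fixed parallel Gaussian channels. It gives the third-order term $\frac12\log n$. This closes the gap between $\frac12\log n$ and $\frac{k+1}2\log n$ that is noted in \cite[Section III]{TT15}.

\appendices

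\section{Spectral Estimates}\label{app:spec}

\begin{lem}\label{lem:spec}
Let $\Gamma_T(u)=\int_0^u\lambda_{\lceil Tv\rceil}\dd v$. Then $\Gamma_T\le\Gamma$, and $\Gamma_T\to\Gamma$ uniformly on bounded intervals. If $\gamma$ has bounded variation, the error is $O(T^{-1}\log T)$ on bounded intervals.
\end{lem}

\begin{proof}
For orthonormal $x_1,\dots,x_k\in L^2[0,T]$, the function $w=\sum_i|\hat x_i|^2$ has integral $k$, and $w\le T$ by Bessel's inequality. Hence
\[
\sum_i\|A_Tx_i\|^2=\int\gamma w\le T\,\Gamma(k/T).
\]
By (P2), $\Gamma_T\le\Gamma$ at the points $k/T$. The inequality extends to all $u$, since $\Gamma$ is concave and $\Gamma_T$ is linear between these points.

For the lower bound we complexify, which does not change the $\lambda_i$. Let $F_B$ denote band-limiting to a set $B$ of measure $u>0$, and let $I_T$ denote restriction to $[0,T]$. The operator $R=I_TF_BI_T$ satisfies $0\preceq R\preceq I$ and $\tr R=Tu$. With $k=\lceil Tu\rceil$, (P1) gives
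\[
G_T\preceq\lambda_kI+\sum_{i:\,\lambda_i>\lambda_k}(\lambda_i-\lambda_k)v_iv_i^* .
\]
Therefore $\tr(G_TR)\le T\,\Gamma_T(u)$. Computing this trace in the frequency domain yields
\begin{equation}\label{eq:fejer}
\Gamma_T(u)\ge\int\Psi_T(v)\int_B\gamma(f+v)\dd f\dd v,\qquad \Psi_T(v)=\frac{\sin^2(\pi Tv)}{\pi^2Tv^2}.
\end{equation}
The Fej\'er kernel $\Psi_T$ is a probability density that concentrates at $0$. The inner integral is bounded and continuous in $v$, because $\gamma\in L^1+L^\infty$. So $\liminf\Gamma_T(u)\ge\int_B\gamma$ for every $B$, and $\Gamma_T(u)\to\Gamma(u)$. The convergence is locally uniform, since the functions are monotone and the limit is continuous.

If $\gamma$ has total variation $b<\infty$, the inner integral differs from $\int_B\gamma$ by at most $\min\{b|v|,\Gamma(u)\}$. The integral of this bound against $\Psi_T$ is $O(T^{-1}\log T)$, uniformly in $B$.
\end{proof}

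\begin{lem}\label{lem:wf}
Let $g$ and $\tilde g$ be nonnegative, nonincreasing, integrable and supported in a fixed bounded interval, with $g\ne0$ fixed. Put $\delta=\sup_u|\int_0^u(\tilde g-g)|$. As $\delta\to0$, each of $\nu[\tilde g]-\nu[g]$, $C[\tilde g]-C[g]$ and $V[\tilde g]-V[g]$ is $O(\delta)$.
\end{lem}

\begin{proof}
Let $F$ be absolutely continuous, with $F(0)=0$ and $F'$ of bounded variation. Then
\[
F(\tilde g)-F(g)=(\tilde g-g)\,q,\qquad q=\int_0^1F'\big((1-t)g+t\tilde g\big)\dd t .
\]
For each $t$ the argument of $F'$ is monotone in $u$. So the supremum and the total variation of $q$ are at most those of $F'$. Integration by parts gives $\int F(\tilde g)-\int F(g)=O(\delta)$.

This applies to the three functions $[\nu-1/\lambda]^+$, $[\log(\nu\lambda)]^+$ and $[1-(\nu\lambda)^{-2}]^+$ of $\lambda$, uniformly for $\nu$ in compact subsets of $(0,\infty)$. The function $p(\nu)=\int[\nu-1/g]^+$ is convex with $p(0)=0$. Hence, for $0<t<1$,
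\[
p\big((1-t)\nu[g]\big)\le(1-t)P,\qquad p\big((1+t)\nu[g]\big)\ge(1+t)P .
\]
Taking $t$ to be a large multiple of $\delta$ shows that $\nu[\tilde g]-\nu[g]=O(\delta)$. The other two integrands are Lipschitz in $\log\nu$, uniformly in $\lambda$, which completes the proof.
\end{proof}

Applying the two lemmas to $\tilde g=g_T$ and $g=\gamma^*\mathbf 1_{(0,f_s)}$ gives the limits in Theorem \ref{thm:info}. It also shows that $\nu_T$ has a positive finite limit. If $\gamma$ has bounded variation and $m=f_sT+O(1)$, then
\[
C_T=TC(f_s,P)+O(\log T),\qquad V_T=TV(f_s,P)+O(\log T).
\]
So \eqref{eq:bv} follows from \eqref{eq:third}.

\section{Proof of Theorem \ref{thm:code}}\label{app:code}

\subsection{Preliminaries}

Throughout, $T$ is large. Constants do not depend on $T$, the code or the sampler, and $c>0$ may change from line to line.

We have $m=O(T)$ and $\sum\theta_i=PT/\nu_T\ge cT$. By Lemma \ref{lem:spec}, also $\sum\kappa_i=O(T)$. Call an index \emph{good} if $\theta_i\ge\zeta$ and $\rho_i\ge\zeta$. At least $PT/\nu_T-\zeta m$ indices have $\theta_i\ge\zeta$, and at most $\zeta\sum\kappa_i$ have $\rho_i<\zeta$. So for a small constant $\zeta>0$ there are at least $cT$ good indices. They are consecutive, since $\kappa_i$ is monotone. In particular, $\sum\theta_i^2$ and $V_T$ are of order $T$.

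\begin{lem}\label{lem:be}
Let $F=\sum_i\big(b_iz_i-\frac12t_i(z_i^2-1)\big)$ be a finite sum, with independent standard normal $z_i$ and $|t_i|\le1$. Let $v=\sum_i(b_i^2+t_i^2/2)>0$ be its variance. Then
\[
\sup_u|\Pr(F\le u\sqrt v)-\Phi(u)|\le c/\sqrt v
\]
with an absolute constant $c$.
\end{lem}

\begin{proof}
With $j=\sqrt{-1}$,
\[
\log\E e^{j\tau F}=-\frac12\sum_i\Big(\log(1+j\tau t_i)-j\tau t_i+\frac{\tau^2b_i^2}{1+j\tau t_i}\Big).
\]
This differs from $-\tau^2v/2$ by at most $|\tau|^3\sum_i(|t_i|^3/6+b_i^2|t_i|/2)\le|\tau|^3v/2$. So for $|\tau|\le\frac12$,
\[
|\E e^{j\tau F}-e^{-\tau^2v/2}|\le\tfrac12|\tau|^3v\,e^{-\tau^2v/4}.
\]
Esseen's smoothing inequality \cite[Section XVI.3]{Feller} gives the claim.
\end{proof}

For $s\in\R^m$ with $\sum s_i^2/\lambda_i\le PT$, define
\[
\Delta(s)=\sum_i\rho_i(\kappa_i-1-s_i^2),\qquad W(s)=\sum_i\rho_i\theta_i(s_i^2-\kappa_i+1).
\]
Since $\sum\rho_is_i^2\le PT/\nu_T=\sum\theta_i$, we have $\Delta\ge0$ and $\sum\rho_is_i^2=O(T)$. For $|\delta|\le\frac12$ put
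\[
\rho_i^\delta=\rho_i(1-\delta\theta_i),\qquad L_\delta=\sum_{i\le m}\ell(s_i,1/\rho_i^\delta).
\]
The map $\rho\mapsto\rho(1-\delta(1-\rho))$ is increasing from $(0,1]$ onto itself. So the numbers $1/\rho_i^\delta$ satisfy the hypothesis of Lemma \ref{lem:main}. From \eqref{eq:ell},
\begin{align}
\E L_\delta&=C_T-\frac{\Delta+\delta W}2-\frac12\sum_i\big(\log(1-\delta\theta_i)+\delta\theta_i\big)
=C_T-\frac{\Delta+\delta W}2+O(\delta^2T),\label{eq:mean}\\
\Var L_\delta&=\sum_i\Big((\rho_i^\delta s_i)^2+\frac{(1-\rho_i^\delta)^2}2\Big)=V_T-\Delta-W+O(|\delta|T).\label{eq:var}
\end{align}
Also $1-\rho_i^\delta\ge\theta_i/2$, so $\Var L_\delta\ge cT$. By Lemma \ref{lem:be}, the normal approximation to $L_\delta$ has error at most $c_0/\sqrt T$, uniformly in $s$ and $\delta$.

\subsection{Converse Part}

Consider a code with $M$ codewords and average error probability at most $\epsilon$. Fix a seed for which this error bound holds. Normalize the sampler and pad it to $m$ samples. Let
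\[
u_T=\Phi^{-1}\big(\epsilon+(c_0+1)/\sqrt T\big)=\Phi^{-1}(\epsilon)+O(T^{-1/2}).
\]
Each codeword gives a vector $s$ satisfying \eqref{eq:energy}. Assign to it $\delta=\pm b/\sqrt T$, with the sign of $W(s)$, where the constant $b$ is chosen below. Use \eqref{eq:mean}, \eqref{eq:var} and $|\sqrt v-\sqrt{V_T}|\le|v-V_T|/\sqrt{V_T}$ to get
\[
\E L_\delta+u_T\sqrt{\Var L_\delta}\le C_T+u_T\sqrt{V_T}-\frac\Delta2-\frac{b|W|}{2\sqrt T}+\frac{c_1(\Delta+|W|)}{\sqrt T}+O(b+b^2),
\]
where $c_1$ does not depend on $b$. Take $b=2c_1$. For large $T$, the terms in $\Delta$ and $W$ then have nonpositive sum. So there is a single threshold
\[
t=C_T+\sqrt{V_T}\,\Phi^{-1}(\epsilon)+O(1)
\]
such that $\Pr(L_\delta>t)\le1-\epsilon-T^{-1/2}$ for every codeword.

Let $\sQ_+$ and $\sQ_-$ be the reference laws of Lemma \ref{lem:main} for the two values of $\delta$. For a codeword with decoding set $D$, let $L$ be the variable given by that lemma. It has the law of $L_\delta$. Since
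\[
\mathbf 1_D(Y)\le\mathbf 1\{L>t\}+e^{t-L}\mathbf 1_D(Y),
\]
the first identity in \eqref{eq:main} yields
\[
\sP_s(D)\le1-\epsilon-T^{-1/2}+e^t\big(\sQ_+(D)+\sQ_-(D)\big).
\]
The decoding sets are disjoint. Averaging over the codewords gives $T^{-1/2}\le2e^t/M$. Thus $\log M\le t+\frac12\log T+\log2$, which is the upper bound in \eqref{eq:third}.

\subsection{Direct Part}

It suffices to construct a code with error probability strictly below $\epsilon$ for the channel $Y=S+Z$ in $\R^m$, with $Z\sim\mathcal N(0,I)$ and the constraint $\sum S_i^2/\lambda_i\le PT$. Indeed, the error probability of a fixed code is continuous in the gains, so (P2) realizes the code with a nonadaptive sampler.

\emph{Codeword distribution.} Let $S_i=\sqrt{\kappa_i-1}\,\xi_i$ with independent standard normal $\xi_i$. The formulas defining $\Delta$ and $W$ become
\[
\Delta=\sum\theta_i(1-\xi_i^2),\qquad W=\sum\theta_i^2(\xi_i^2-1),
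\]
and $\sum S_i^2/\lambda_i=PT-\nu_T\Delta$. By Lemma \ref{lem:be}, there is a constant $b'$ for which the event $\Omega=\{0\le\Delta\le b'\}$ has probability at least $T^{-1/2}$. We draw the codewords independently from the law of $S$ given $\Omega$. They all satisfy the power constraint. The decoder maximizes
\[
\imath(s;y)=\frac12\sum_i\big(\log\kappa_i+\rho_iy_i^2-(y_i-s_i)^2\big),
\]
which is the information density for the unconditioned Gaussian input.

\emph{The transmitted codeword.} Split $\Delta=\Delta'+\Delta''$ and $W=W'+W''$ into sums over odd and even indices. Each class contains at least $cT$ good indices. By Lemma \ref{lem:be}, $\Delta''$ lies in any given interval of length $b'$ with probability $O(T^{-1/2})$. Since $\Delta''$ is independent of $(\Delta',W')$, and $\E|W'|=O(\sqrt T)$, we get $\E[|W'|\mathbf 1_\Omega]=O(1)$. The same holds for $W''$. Hence
\[
\E[\,|W|\mid\Omega]=O(\sqrt T).
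\]
Given $S=s$, the variable $\imath(s;Y)$ has the law of $L_0$. On $\Omega$ its mean is $C_T+O(1)$, and its variance is $v=V_T-\Delta-W\ge cT$. Moreover,
\[
|\Phi(u/\sqrt v)-\Phi(u/\sqrt{V_T})|\le c|v-V_T|/T
\]
uniformly in $u$. Applying Lemma \ref{lem:be} and averaging over the transmitted codeword, we obtain
\begin{equation}\label{eq:true}
\sup_t\Big|\Pr\big(\imath(S;Y)\le t\mid\Omega\big)-\Phi\Big(\frac{t-C_T}{\sqrt{V_T}}\Big)\Big|=O(T^{-1/2}).
\end{equation}

\emph{A competing codeword.} Let $n(y)$ be the number of good indices with $|y_i|\ge1$. Given the codeword, the events $\{|Y_i|\ge1\}$ are independent, and each has probability at least $0.3$. So $n(Y)\ge cT$, except with probability $e^{-cT}$.

Fix $y$ with $n(y)\ge cT$. Under the unconditioned Gaussian input, the posterior of $S$ is the law of $U$, where $U_i=\theta_iy_i+\sqrt{\theta_i}\,\xi_i$. For an independent codeword $\bar S$, Bayes' rule gives
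\begin{equation}\label{eq:bayes}
\Pr\big(\imath(\bar S;y)\ge t\big)=\frac{\E\big[e^{-\imath(U;y)}\mathbf 1\{0\le\Delta(U)\le b',\ \imath(U;y)\ge t\}\big]}{\Pr(\Omega)} .
\end{equation}
Put $R_1=\sum\rho_iU_i^2$ and $R_2=\sum(U_i-y_i)^2$. Up to a constant, $\tau_1R_1+\tau_2R_2$ equals $\sum_i(p_i\xi_i^2+q_i\xi_i)$, where
\[
p_i=\theta_i(\rho_i\tau_1+\tau_2),\qquad q_i=2\sqrt{\theta_i}\,\rho_iy_i(\theta_i\tau_1-\tau_2).
\]
The characteristic function of $(R_1,R_2)$ therefore has modulus
\[
\prod_i(1+4p_i^2)^{-1/4}\exp\Big(-\frac{q_i^2}{2(1+4p_i^2)}\Big).
\]
For $\tau\in[-1,1]^2$ we have $|p_i|\le2$, so this is at most $\exp(-c\sum_i(p_i^2+q_i^2))$. The linear forms $\rho_i\tau_1+\tau_2$ and $\theta_i\tau_1-\tau_2$ have bounded coefficients and determinant $-1$. Hence $p_i^2+q_i^2\ge c|\tau|^2$ for each good index with $|y_i|\ge1$, and the modulus is at most $e^{-cT|\tau|^2}$.

Esseen's concentration inequality \cite{Esseen} bounds the probability of a rectangle of bounded size by a constant times the integral of this modulus over $[-1,1]^2$. That integral is $O(1/T)$. The event
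\[
\{0\le\Delta(U)\le b',\ \ t+k\le\imath(U;y)<t+k+1\}
\]
confines $(R_1,R_2)$ to such a rectangle. Summing over $k\ge0$ in \eqref{eq:bayes} gives
\[
\Pr\big(\imath(\bar S;y)\ge t\big)\le c_2e^{-t}/\sqrt T\qquad\text{for all }t .
\]

\emph{Error probability.} Take $M=\lfloor\sqrt T\,e^t/c_2\rfloor$. By the union bound, the average error probability is at most
\[
e^{-cT}+\E\big[\min\{1,e^{t-\imath(S;Y)}\}\mid\Omega\big]\le\Phi\Big(\frac{t-C_T}{\sqrt{V_T}}\Big)+O(T^{-1/2}).
\]
Here we used \eqref{eq:true} both for $\{\imath\le t\}$ and for each slice $\{t+k<\imath\le t+k+1\}$, which has probability $O(T^{-1/2})$. Choose $t=C_T+\sqrt{V_T}\,\Phi^{-1}(\epsilon)-c_3$ with a large constant $c_3$. The bound is then strictly below $\epsilon$, which proves the lower bound in \eqref{eq:third}. \hfill$\square$

\section{Proof of Theorem \ref{thm:ach}}\label{app:ach}

Write $g_t=g(\cdot-t)$ for translates. Let $\mathcal B$ be the space of real $L^2$ functions with spectrum in $B$, and let $\phi\in\mathcal B$ have Fourier transform $\mathbf 1_B$. Then $\langle g,\phi_t\rangle=g(t)$ for $g\in\mathcal B$. The kernels of the system are $\phi_t$ for $t\in\Lambda_T:=\Lambda\cap[0,T]$. Let $\Pi_T$ be the projection onto their span. As before, $F_B$ is band-limiting and $I_T$ is multiplication by $\mathbf 1_{[0,T]}$.

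For any $g\in L^2(\R)$, dominated convergence gives the boundary estimate
\begin{equation}\label{eq:edge}
\sum_{t\in\Lambda_T}\|(I-I_T)g_t\|^2+\sum_{t\in\Lambda\setminus\Lambda_T}\|I_Tg_t\|^2\le c\int|g(v)|^2\big(1+\min(|v|,T)\big)\dd v=o(T).
\end{equation}

\emph{Step 1: The kernels span enough dimensions.} Let $K\subset B$ be compact and symmetric with $\mu(K)<f_s$, and take $a$ from Fact \ref{fct}. The operator $R=F_KI_TF_K$ satisfies $0\preceq R\preceq I$, and
\[
\tr R=T\mu(K),\qquad \tr R^2=T\int_K\int_K\Psi_T(f-f')\dd f\dd f'=T\mu(K)-o(T).
\]
Let $E$ be the span of its eigenvectors with eigenvalue at least $\frac12$. Since $\mathbf 1\{\lambda\ge\frac12\}\ge2\lambda^2-\lambda$ on $[0,1]$, we have $\dim E\ge T\mu(K)-o(T)$.

The projection onto $E$ is at most $2R$. So the quadratic form $g\mapsto\sum_{t\in\Lambda\setminus\Lambda_T}|g(t)|^2$ on $E$ has trace at most
\[
2\sum_{t\in\Lambda\setminus\Lambda_T}\|I_T(F_K\phi)_t\|^2=o(T),
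\]
by \eqref{eq:edge}. This form is therefore at most $\frac a2\|g\|^2$ on a subspace of $E$ of codimension $o(T)$. On that subspace, Fact \ref{fct} gives $\sum_{t\in\Lambda_T}|g(t)|^2\ge\frac a2\|g\|^2$. Hence $O_T=\sum_{t\in\Lambda_T}\phi_t\phi_t^*$ has at least $T\mu(K)-o(T)$ eigenvalues that are at least $a/2$.

Let $\Pi'$ be the corresponding spectral projection. Then $\Pi'\preceq\Pi_T$ and $\Pi'\preceq\frac2aO_T$. Using \eqref{eq:edge} again,
\[
\tr(I_T\Pi_T)\ge\tr(I_T\Pi')\ge\operatorname{rank}\Pi'-\frac2a\sum_{t\in\Lambda_T}\|(I-I_T)\phi_t\|^2\ge T\mu(K)-o(T).
\]
Now $\tr(I_T\Pi_T)=\int_0^T\|\Pi_T\phi_t\|^2\dd t$ and $\|\phi\|^2=\mu(B)$. Letting $\mu(K)\uparrow\mu(B)$, we conclude that
\begin{equation}\label{eq:fill}
\int_0^T\|g_t-\Pi_Tg_t\|^2\dd t=o(T)
\end{equation}
holds for $g=\phi$.

\emph{Step 2: Passing to the channel.} The functions $g\in\mathcal B$ that satisfy \eqref{eq:fill} form a closed, translation-invariant subspace. The translates of $\phi$ span a dense subspace of $\mathcal B$, because $\langle g,\phi_t\rangle=g(t)$. So \eqref{eq:fill} holds for every $g\in\mathcal B$.

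Take $\hat g=\mathbf 1_BH/\sqrt{\mathcal S_\eta}$, which is in $L^2$ by \eqref{eq:A}. Then $F_BA_Tx=\int_0^Tx(t)g_t\dd t$. The left side of \eqref{eq:fill} is therefore the trace of the positive operator
\[
A_T^*F_BA_T-A_T^*\Pi_TA_T .
\]
It follows that the partial sums of the eigenvalues of these two operators differ by $o(T)$, uniformly in the number of terms.

The first operator is $G_T$ for the SNR $\gamma\mathbf 1_B$. The eigenvalues of the second are the gains of the $f_sT+O(1)$ parallel channels that the sampled system provides. By Lemmas \ref{lem:spec} and \ref{lem:wf}, their water level converges and their capacity is $TC_B+o(T)$. The direct part of Appendix \ref{app:code} uses only that there are $O(T)$ gains, with sum $O(T)$ and a convergent water level. Applied to the nonzero gains here, it shows that every rate below $C_B$ is achievable.

\emph{Step 3: Choosing $B$.} We have $(\gamma\mathbf 1_B)^*\le\gamma^*\mathbf 1_{(0,f_s)}$, and the difference has integral $\Gamma(f_s)-\int_B\gamma$. Since $\gamma$ is even, symmetric sets make this integral arbitrarily small. If some set makes it zero, then so does a symmetric set, because the level sets of $\gamma$ are symmetric. Lemma \ref{lem:wf} completes the proof. \hfill$\square$

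\begin{thebibliography}{99}
\bibitem{Gallager} R. G. Gallager, \emph{Information Theory and Reliable Communication}. Wiley, 1968.
\bibitem{CEG13} Y. Chen, Y. C. Eldar, and A. J. Goldsmith, ``Shannon meets Nyquist: Capacity of sampled Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013. arXiv:1109.5415.
\bibitem{CEG12} Y. Chen, Y. C. Eldar, and A. J. Goldsmith, ``Channel capacity under general nonuniform sampling,'' in \emph{Proc. IEEE ISIT}, 2012. arXiv:1202.0871.
\bibitem{CGE14} Y. Chen, A. J. Goldsmith, and Y. C. Eldar, ``Channel capacity under sub-Nyquist nonuniform sampling,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014. arXiv:1204.6049.
\bibitem{CGE17} Y. Chen, A. J. Goldsmith, and Y. C. Eldar, ``On the minimax capacity loss under sub-Nyquist universal sampling,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, 2017. arXiv:1304.7751.
\bibitem{IPW} P. Indyk, E. Price, and D. P. Woodruff, ``On the power of adaptivity in sparse recovery,'' in \emph{Proc. IEEE FOCS}, 2011.
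\bibitem{PPV10} Y. Polyanskiy, H. V. Poor, and S. Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, pp. 2307--2359, 2010.
\bibitem{PPV09} Y. Polyanskiy, H. V. Poor, and S. Verd\'u, ``Dispersion of Gaussian channels,'' in \emph{Proc. IEEE ISIT}, 2009.
\bibitem{TT15} V. Y. F. Tan and M. Tomamichel, ``The third-order term in the normal approximation for the AWGN channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, 2015. arXiv:1311.2337.
\bibitem{TT13} M. Tomamichel and V. Y. F. Tan, ``A tight upper bound for the third-order asymptotics for most discrete memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013. arXiv:1212.3689.
\bibitem{FT14} S. L. Fong and V. Y. F. Tan, ``Asymptotic expansions for Gaussian channels with feedback under a peak power constraint,'' arXiv:1410.2390, 2014.
\bibitem{FT17} S. L. Fong and V. Y. F. Tan, ``A tight upper bound on the second-order coding rate of the parallel Gaussian channel with feedback,'' arXiv:1703.05932, 2017.
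\bibitem{Landau} H. J. Landau, ``Necessary density conditions for sampling and interpolation of certain entire functions,'' \emph{Acta Math.}, vol. 117, pp. 37--52, 1967.
\bibitem{OU} A. Olevskii and A. Ulanovskii, ``Universal sampling and interpolation of band-limited signals,'' \emph{Geom. Funct. Anal.}, vol. 18, pp. 1029--1052, 2008.
\bibitem{MM} B. Matei and Y. Meyer, ``Simple quasicrystals are sets of stable sampling,'' \emph{Complex Var. Elliptic Equ.}, vol. 55, pp. 947--964, 2010.
\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}. Academic Press, 1978.
\bibitem{BFLT} S. Bertolini, E. Florit-Simon, L. Liehr, and M. A. Taylor, ``Universal completeness of exponentials,'' arXiv:2609.20805, 2026.
\bibitem{Feller} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, vol. II, 2nd ed. Wiley, 1971.
\bibitem{Esseen} C.-G. Esseen, ``On the concentration function of a sum of independent random variables,'' \emph{Z. Wahrscheinlichkeitstheorie verw. Geb.}, vol. 9, pp. 290--308, 1968.
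\end{thebibliography}

\end{document}
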